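\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm, amsmath, amssymb, tikz-cd, enumerate, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bal}{\boldsymbol{\mathit{ba}\ell}}
\newcommand{\ubal}{\boldsymbol{\mathit{uba}\ell}}
\newcommand{\KT}{\mathsf{KT}}
\newcommand{\dev}{\mathsf{DeV}}
\newcommand{\PBSp}{\mathsf{PBSp}}
\newcommand{\KHaus}{\mathsf{KHaus}}
\newcommand{\ann}{\mathsf{Ann}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Ded}{\mathsf{D}}
\newcommand{\RO}{\mathcal{RO}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fB}{\mathfrak{B}}
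\newcommand{\fR}{\mathfrak{R}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\intr}{int}

\begin{document}

\title{Gelfand and de Vries Dualities through Scales of Idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short direct proof of the theorem of Bezhanishvili, Carai, Morandi, and Olberding that unifies Gelfand and de Vries dualities. It rests on classical arguments of Freudenthal, Urysohn, and Dieudonn\'e, and on two formulas that recover sums and squares from lattice operations and affine maps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A compact Hausdorff space $X$ can be reconstructed from its continuous real-valued functions, and also from its regular open sets. The first fact leads to Gelfand duality \cite{GN43,Sto40} between the category $\KHaus$ of compact Hausdorff spaces and the category $\ubal$ of uniformly complete bounded archimedean $\ell$-algebras. The second leads to de Vries duality \cite{deV62} between $\KHaus$ and the category $\dev$ of de Vries algebras. Dilworth's algebra $N(X)$ of normal functions \cite{Dil50} contains both $C(X)$ and the regular open algebra $\RO(X)$. Equipped with suitable proximities, $N(X)$ and its subalgebra $FN(X)$ of finitely-valued functions give two more duals of $\KHaus$: the category $\KT$ of Kat\v{e}tov-Tong algebras \cite{BMO16} and the category $\PBSp$ of proximity Baer-Specker algebras \cite{BMMO15b}.

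These four categories are therefore equivalent, but this argument needs maximal ideals to supply the points of $X$. Several parts of the picture have been obtained without points. For point-free Gelfand duality see \cite{Ban97,BM06,CS05}, for the equivalence of $\dev$ with compact regular frames see \cite{Bez12}, and for the equivalence of $\dev$ with $\PBSp$ see \cite{BCMO22a}. In \cite{BCMO22b}, Bezhanishvili, Carai, Morandi, and Olberding connected all four categories directly; some of their methods are adapted to ordered spaces in \cite{BM26}. Their result is the following, with the functors described in Section~\ref{sec:categories}.

\begin{theorem}[\cite{BCMO22b}]\label{thm:main}
The four functors on the boundary of the diagram
\[
\begin{tikzcd}
\ubal \arrow[dd, "\ann"'] && \KT \arrow[ll, "\fR"'] \\
& \KHaus \arrow[ul, "C"'] \arrow[ur, "N"] \arrow[dl, "\RO"] \arrow[dr, "FN"'] & \\
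\dev \arrow[rr, "\Sp"'] && \PBSp \arrow[uu, "\Ded"']
\end{tikzcd}
\]
are equivalences, as are $\fD\colon\ubal\to\KT$ and $\Id\colon\KT\to\dev$. The diagram commutes up to natural isomorphism.
\end{theorem}

The point of the theorem is that the equivalences are established without spaces and without the axiom of choice. The proof in \cite{BCMO22b} uses Banaschewski's frame of closed $\ell$-ideals, the equivalences of \cite{Bez12} and \cite{BCMO22a}, and an equivalence from \cite{BMO16}. Its most technical part is an appendix on the behavior of proximity morphisms with respect to joins, sums, and products. Our aim is a proof that needs none of these. For the equivalences, the only result we quote beyond elementary algebra is the existence and uniqueness of Dedekind completions.

As in \cite{BCMO22b}, we work inside a Dedekind complete algebra $D$. We describe each $x\in D$ by a \emph{scale}, a decreasing family $(e_r)_{r\in\R}$ of idempotents in which $e_r$ plays the role of the set where $x\ge r$. A de Vries proximity singles out the scales with $e_s\prec e_r$ for $r<s$, and a de Vries morphism acts on scales term by term. Meets, negation, and affine maps are easy to read off from scales, while sums and products are not. We never have to compute the latter, because of the formulas
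\[
a+b=\bigvee_{t\in\R}\big[(2a-t)\wedge(2b+t)\big],\qquad a^2=\bigvee_{t\in\R}(2ta-t^2),
\]
in which finite subjoins converge uniformly. They show that a closed set, or a map, that respects the easy operations respects all of them. This one observation produces both the algebra attached to a de Vries algebra and the homomorphism attached to a de Vries morphism. The general form of Dieudonn\'e's lemma \cite[Thm.~4.14]{BCMO22b} and the main result of the appendix \cite[Thm.~A.8]{BCMO22b} come out along the way.

The individual tools are old. Scales go back to Urysohn and to Freudenthal's spectral theorem \cite{Fre36}, and they are standard in point-free topology \cite{Ban97}. Finitely-valued scales, and the use of truncations to pass from a proximity to its idempotents, appear in \cite{BMMO15b,BCMO22a}. For algebras of functions, the fact that the lattice and affine structure determines the rest belongs to the circle of ideas of \cite{Kap47,NB55,CC63,MR78}. The extension of homomorphisms to Dedekind completions is from \cite{BMO16}, and the iteration in Proposition~\ref{prop:closed} is Dieudonn\'e's technique \cite{Die44}. Our contribution is the way they are combined.

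We use ``choice-free'' in the sense of \cite{BCMO22b}, whose proof of Dieudonn\'e's lemma selects a sequence of interpolants recursively. That is, we work in ZF with dependent choice. It enters only in Propositions~\ref{prop:closed} and~\ref{prop:urysohn}, and it cannot simply be dropped (Remark~\ref{rem:choice}).

In Section~\ref{sec:categories} we recall the categories and functors, and in Section~\ref{sec:scales} we prove the two formulas and develop scales. Section~\ref{sec:objects} shows that every object of $\KT$, $\PBSp$, and $\dev$ comes from $\ubal$, and Section~\ref{sec:morphisms} does the same for morphisms. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:summary}.

\section{The four categories}\label{sec:categories}

In this section we recall the definitions of \cite{BCMO22b} and the elementary facts that we need.

An \emph{$\ell$-algebra} is a commutative unital $\R$-algebra that is also a vector lattice in which products of nonnegative elements are nonnegative. It is \emph{bounded} if each element lies below a multiple of $1$, and \emph{archimedean} if $na\le b$ for all $n\ge1$ forces $a\le0$. We write $r$ for $r\cdot1$, and set $a^+=a\vee0$, $a^-=(-a)^+$, $|a|=a\vee(-a)$, and $\|a\|=\inf\{r\ge 0:|a|\le r\}$.

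\begin{definition}
Bounded archimedean $\ell$-algebras and unital $\ell$-algebra homomorphisms form the category $\bal$. Those with complete norm form the full subcategory $\ubal$.
\end{definition}

Let $A\in\bal$. Topological terms refer to the norm. The operations of $A$ are continuous and its order is closed. An order-preserving map that commutes with addition of constants is nonexpansive, since $\|x-y\|\le\varepsilon$ means $y-\varepsilon\le x\le y+\varepsilon$.

We use the arithmetic of vector lattices freely, including the distributivity of $\wedge$ over existing joins. If $0\le c\le n$ and $x=\bigvee x_i$, then $0\le cx-cx_i\le n(x-x_i)$. So multiplication by $c\ge0$ preserves existing joins, and dually meets. If $x\wedge y=0$, then $0\le xy\le nx\wedge ny=0$ for large $n$. These facts yield the usual rules $x^+x^-=0$, $x^2=|x|^2$, and $|xy|=|x||y|$. The idempotents form a boolean algebra $\Id(A)$, ordered as in $A$, with $e\wedge f=ef$ and complement $e^*=1-e$. Since $(2e\wedge1)-e=e\wedge(1-e)$, we have
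\begin{equation}\label{eq:idem}
e\in\Id(A)\quad\text{iff}\quad e=2e\wedge1.
\end{equation}

A \emph{Dedekind algebra} is an object $D$ of $\bal$ in which each nonempty subset bounded above has a join. Then $D\in\ubal$, because a sequence with $\|c_{n+1}-c_n\|\le2^{-n}$ converges to $\bigvee_n(c_n-2^{1-n})$. By \eqref{eq:idem}, joins of idempotents are idempotent. Thus $\Id(D)$ is complete and its joins are those of $D$. The next result is the classical completion by cuts.

\begin{theorem}[\cite{Nak50,Joh65}; see {\cite[Thm.~3.1]{BMO13b}}]
Each $A\in\bal$ is a join-dense $\ell$-subalgebra of a Dedekind algebra $D(A)$, which is unique up to isomorphism over $A$.
\end{theorem}

A \emph{Specker algebra} is an object $S$ of $\bal$ spanned by its idempotents. Finitely many elements of $S$ can be written in the form $s=\sum r_ig_i$ over a common partition $g_1,\dots,g_n$ of $1$ into nonzero idempotents, and the operations and order are then coordinatewise. So $S$ is the boolean power $\R[B]$ of $B=\Id(S)$, the direct limit of the algebras $\R^P$ over the finite partitions $P$ of $1$ in $B$. Every boolean algebra $B$ arises in this way. We call the $r_i$ the \emph{values} of $s$, and encode $s$ by the left-continuous step function
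\[
s^\flat(r)=\bigvee\{g_i:r_i\ge r\}\qquad(r\in\R).
\]
We call $S$ \emph{Baer-Specker} if each annihilator ideal is generated by an idempotent. This happens iff $B$ is complete: the annihilator of a subset is that of the set $E$ of supports $\bigvee\{g_i:r_i\ne0\}$ of its members, and it is generated by $e^*$ iff $e=\bigvee E$.

\begin{definition}
A \emph{proximity} on $A\in\bal$ is a relation $\lhd$ such that:
\begin{enumerate}[(P1)]
\item $0\lhd0$ and $1\lhd1$;
\item $x\lhd y\Rightarrow x\le y$;
\item $x'\le x\lhd y\le y'\Rightarrow x'\lhd y'$;
\item $x\lhd y,\ x\lhd z\Rightarrow x\lhd y\wedge z$;
\item $x\lhd y\Rightarrow-y\lhd-x$;
\item $x\lhd y,\ x'\lhd y'\Rightarrow x+x'\lhd y+y'$;
\item $x\lhd y\Rightarrow px\lhd py$ for real $p>0$;
\item $0\le x\lhd y,\ 0\le x'\lhd y'\Rightarrow xx'\lhd yy'$;
\item $x\lhd y\Rightarrow x\lhd z\lhd y$ for some $z$;
\item $y>0\Rightarrow 0<x\lhd y$ for some $x$.
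\end{enumerate}
An element $c$ is \emph{reflexive} if $c\lhd c$. A proximity on a Dedekind algebra is a \emph{KT-proximity} if $z$ in (P9) can be taken reflexive.
\end{definition}

By (P1)--(P7), constants are reflexive and $\lhd$ is compatible with $\wedge$ and $\vee$.

\begin{definition}
A map $\alpha$ between algebras with proximities is a \emph{proximity morphism} if, for all $x,y$, all reflexive $c$, and all real $p>0$:
\begin{enumerate}[(PM1)]
\item $\alpha(0)=0$ and $\alpha(1)=1$;
\item $\alpha(x\wedge y)=\alpha(x)\wedge\alpha(y)$;
\item $x\lhd y\Rightarrow-\alpha(-x)\lhd\alpha(y)$;
\item $\alpha(x)=\bigvee\{\alpha(y):y\lhd x\}$;
\item $\alpha(px)=p\alpha(x)$;
\item $\alpha(x\vee c)=\alpha(x)\vee\alpha(c)$;
\item $\alpha(x+c)=\alpha(x)+\alpha(c)$;
\item $\alpha(cx)=\alpha(c)\alpha(x)$ if $c\ge0$.
\end{enumerate}
It is a \emph{weak proximity morphism} if (PM1)--(PM5) hold, and $\alpha(x\vee r)=\alpha(x)\vee r$ and $\alpha(x+r)=\alpha(x)+r$ for all $r\in\R$.
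\end{definition}

A proximity morphism fixes constants by (PM1), (PM5), and (PM7), so it is a weak proximity morphism.

\begin{definition}
A \emph{de Vries proximity} on a boolean algebra is a relation $\prec$ satisfying (P1)--(P4), (P9), (P10), and $e\prec f\Rightarrow f^*\prec e^*$. A \emph{de Vries morphism} is a map $\sigma$ that preserves $0$ and $\wedge$, satisfies (PM4), and satisfies $e\prec f\Rightarrow\sigma(e^*)^*\prec\sigma(f)$.
\end{definition}

Taking $e=f=1$ shows that $\sigma(1)=1$.

\begin{definition}
\hfill
\begin{enumerate}
\item $\KT$ consists of Dedekind algebras $D$ with a KT-proximity that is closed in $D\times D$, and proximity morphisms.
\item $\PBSp$ consists of Baer-Specker algebras with a proximity, and weak proximity morphisms.
\item $\dev$ consists of complete boolean algebras with a de Vries proximity, and de Vries morphisms.
\end{enumerate}
In all three, composition is $(\beta\star\alpha)(x)=\bigvee\{\beta\alpha(y):y\lhd x\}$.
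\end{definition}

By a \emph{structure isomorphism} we mean an $\ell$-algebra or boolean isomorphism that preserves and reflects proximity. By (PM4), $\star$-composition with such a map is ordinary composition.

We next describe the functors. That they are well defined is part of what we prove.
\begin{itemize}
\item $\fD$ sends $A$ to $(D(A),\lhd_A)$, where $x\lhd_Ay$ iff $x\le a\le y$ for some $a\in A$. It sends $h\colon A\to A'$ to the map
\[
\widehat h(x)=\bigvee\{h(a):a\in A,\ a\le x\}.
\]
\item $\fR$ and $\Id$ restrict objects and morphisms to the reflexive elements and to the idempotents, respectively.
\item $\ann(A)$ is the poset of annihilator ideals of $A$, with $I\prec J$ iff $\ann_A(I)+J=A$. On morphisms, $\ann(h)(I)=\ann_{A'}\ann_{A'}(h[I])$. (In \cite{BCMO22b} this functor is obtained by booleanizing the frame of closed $\ell$-ideals, where the pseudocomplement is the annihilator.)
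\item $\Sp(B,\prec)$ is $\R[B]$, with $s\ll t$ iff $s^\flat(r)\prec t^\flat(r)$ for all $r$. On morphisms, $(\Sp(\sigma)(s))^\flat=\sigma\circ s^\flat$.
\item $\Ded(S,\ll)$ is $D(S)$ with the closure of $\ll$, and $\Ded(\alpha)$ is the continuous extension of $\alpha$.
\end{itemize}

\section{Affine lattices, scales, and Freudenthal's theorem}\label{sec:scales}

In this section we prepare our two tools. The first reduces all the operations of an $\ell$-algebra to
\begin{equation}\label{eq:ops}
x\wedge y,\qquad -x,\qquad px+q\quad(p,q\in\R,\ p>0).
\end{equation}

\begin{lemma}\label{lem:affine}
Let $A,A'\in\bal$.
\begin{enumerate}[$(1)$]
\item A closed subset of $A$ that contains $0$ and is stable under the operations \eqref{eq:ops} is an $\ell$-subalgebra.
\item A map $h\colon A\to A'$ that preserves the operations \eqref{eq:ops} is a $\bal$-morphism.
\end{enumerate}
\end{lemma}

\begin{proof}
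Let $n\ge1$, let $\delta=n^{-2}$, and let $T_n$ be the set of integer multiples of $\delta$ in $[-n,n]$. We claim that if $\|z\|\le n$, then $u:=\bigwedge_{t\in T_n}|z-t|\le\delta$. We show $u\le(z-t)\vee\delta$ by induction on $t\in T_n$; the case $t=n$ is the claim. For $t=-n$ we have $u\le|z-t|=z-t$. If the inequality holds for $t$, and $t'=t+\delta\in T_n$, then also $u\le(z-t')\vee(t'-z)$. By distributivity,
\[
u\le\delta\vee(z-t')\vee\big[(z-t)\wedge(t'-z)\big].
\]
The last meet is at most the average $\delta/2$ of its two terms. This completes the induction.

For $n\ge\|a\|+\|b\|$ and $t\in T_n$ we have
\[
(a+b)-\big[(2a-t)\wedge(2b+t)\big]=|a-b-t|,\qquad
0\le a^2-(2ta-t^2)\le2n|a-t|.
\]
Taking meets over $T_n$ and applying the claim, we get
\begin{equation}\label{eq:limits}
a+b=\lim_n\bigvee_{t\in T_n}\big[(2a-t)\wedge(2b+t)\big],\qquad
a^2=\lim_n\bigvee_{t\in T_n}(2ta-t^2).
\end{equation}
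The terms under the limits are built from $a$, $b$, and $0$ by the operations \eqref{eq:ops}. Since $2ab=(a+b)^2-a^2-b^2$, this proves (1). In (2), $h(0)=h(-0)=-h(0)$, so $h$ fixes constants. It also preserves $\vee$ and scalar multiples, and it is nonexpansive. Applying $h$ to \eqref{eq:limits} shows that it preserves sums and squares, and hence products.
\end{proof}

For the rest of the section, $D$ is a Dedekind algebra, $B=\Id(D)$, and $S$ is the linear span of $B$, a Baer-Specker algebra. For $x\in D$ set $\supp(x)=\bigvee_{n\ge1}(n|x|\wedge1)$. This is an idempotent by \eqref{eq:idem}, and
\begin{equation}\label{eq:supp}
yx=0\quad\text{iff}\quad y\supp(x)=0.
\end{equation}
Indeed, $|y|\supp(x)=\bigvee_n(n|yx|\wedge|y|)$, and $|x|\le m\supp(x)$ for large $m$.

\begin{definition}
A \emph{scale} is a decreasing family $(e_r)_{r\in\R}$ in $B$ that equals $1$ for all sufficiently small $r$ and $0$ for all sufficiently large $r$. It is a scale \emph{of} $x\in D$ if
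\[
e_r(x-r)\ge0\ge e_r^*(x-r)\quad\text{for all }r,
\]
or equivalently, if $e_r(x-r)=(x-r)^+$ for all $r$.
\end{definition}

For example, $s^\flat$ is a scale of $s\in S$. For $f\in B$, the scale $f^\flat$ equals $1$ on $(-\infty,0]$, $f$ on $(0,1]$, and $0$ on $(1,\infty)$. The next lemma is a form of Freudenthal's spectral theorem.

\begin{lemma}\label{lem:scales}
Each element of $D$ has a scale, and each scale is a scale of some element. If $(e_r)$ and $(f_r)$ are scales of $x$ and $y$, then:
\begin{enumerate}[$(1)$]
\item $(e_r\wedge f_r)$, $(e_{-r}^*)$, and $(e_{(r-q)/p})$ are scales of $x\wedge y$, $-x$, and $px+q$, where $p>0$.
\item $\delta e_{r+\delta}\le(x-r)^+\wedge\delta\le\delta e_r$ for each $\delta>0$.
\item If $r_i=r_0+i\varepsilon$ with $\varepsilon>0$, $e_{r_0}=1$, and $e_{r_n}=0$, then
\[
r_0+\varepsilon\sum_{i=1}^ne_{r_i}\ \le\ x\ \le\ r_0+\varepsilon\sum_{i=1}^ne_{r_{i-1}},
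\]
and the two bounds differ by $\varepsilon$. In particular, $S$ is dense and join-dense in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $x$, let $e_r=\supp((x-r)^+)$. By \eqref{eq:supp}, $e_r(x-r)^-=0=e_r^*(x-r)^+$, so $(e_r)$ is a scale of $x$. Given a scale $(e_r)$, take $m$ with $e_m=1$ and let
\[
x=\bigvee_{t\ge m}\big(m+(t-m)e_t\big).
\]
For $r<m$ we have $e_r=1$ and $x\ge r$. For $r\ge m$, the term $t=r$ gives $e_rx\ge re_r$. The terms with $t\le r$ are at most $r$, and $e_r^*e_t=0$ for $t>r$, so $e_r^*x\le re_r^*$. Thus $(e_r)$ is a scale of $x$.

(1) This is immediate from the definition, using $(e_rf_r)^*=e_r^*+e_rf_r^*$ for the meet.

(2) Let $s=r+\delta$. Then $(x-r)^+\wedge\delta=(x-r)^+-(x-s)^+$. Since $gz\le z^+$ for all $g\in B$ and $z\in D$,
\[
e_s(x-r)-e_s(x-s)\le(x-r)^+-(x-s)^+\le e_r(x-r)-e_r(x-s).
\]
The outer terms are $\delta e_s$ and $\delta e_r$.

(3) Sum the last inequality over $(r,s)=(r_{i-1},r_i)$. The middle terms telescope to $(x-r_0)^+-(x-r_n)^+=x-r_0$.
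\end{proof}

Our second tool is the following comparison lemma. It applies to the order of $D$ as well as to proximities.

\begin{lemma}\label{lem:compare}
Let $\lhd$ be a relation on $D$ satisfying \textup{(P1)--(P7)}, and let $(e_r)$, $(f_r)$ be scales of $x$, $y$. Then $(x,y)$ lies in the closure of $\lhd$ iff $e_s\lhd f_r$ whenever $r<s$.
\end{lemma}

\begin{proof}
Suppose $(x,y)$ lies in the closure. Let $r<s$ and $\delta=(s-r)/2$. Some pair in $\lhd$ is within $\delta/2$ of $(x,y)$, so $x\lhd y+\delta$ by (P3) and (P6). Hence $x-(s-\delta)\lhd y-r$, and Lemma~\ref{lem:scales}(2) gives
\[
\delta e_s\le(x-(s-\delta))^+\wedge\delta\ \lhd\ (y-r)^+\wedge\delta\le\delta f_r.
\]
Thus $e_s\lhd f_r$. Conversely, let $\varepsilon>0$ and apply Lemma~\ref{lem:scales}(3) to both scales with the same $r_i$. This gives
\[
x-\varepsilon\le r_0+\varepsilon\sum_{i=1}^ne_{r_i}\ \lhd\ r_0+\varepsilon\sum_{i=1}^nf_{r_{i-1}}\le y+\varepsilon.
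\]
So $x-\varepsilon\lhd y+\varepsilon$ for every $\varepsilon>0$.
\end{proof}

Taking $\lhd$ to be $\le$, we obtain:

\begin{corollary}\label{cor:order}
Let $(e_r)$, $(f_r)$ be scales of $x$, $y$. Then $x\le y$ iff $e_s\le f_r$ whenever $r<s$. In particular, a scale determines its element.
\end{corollary}

Finally, we check that every complete boolean algebra occurs as $\Id(D)$.

\begin{lemma}\label{lem:idempotents}
If $B_0$ is a complete boolean algebra and $D=D(\R[B_0])$, then $\Id(D)=B_0$.
\end{lemma}

\begin{proof}
Let $0\ne g\in\Id(D)$. By join-density, there is $s\in\R[B_0]$ with $s\le g$ and $s\not\le0$. So $pf\le s^+\le g$ for some $p>0$ and $0\ne f\in B_0$, and multiplying by $g^*$ gives $f\le g$. Thus each nonzero idempotent of $D$ is above a nonzero element of $B_0$.

Now let $g\in\Id(D)$, and let $e$ be the join in $B_0$ of $\{f\in B_0:f\le g\}$. No nonzero $f\in B_0$ lies below $ge^*$, as it would lie below $e$. None lies below $eg^*$, as $ef^*$ would be a smaller upper bound. Therefore $g=e$.
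\end{proof}

\section{Proximities and the lemmas of Urysohn and Dieudonn\'e}\label{sec:objects}

We keep the notation $B\subseteq S\subseteq D$. In this section we show that de Vries proximities on $B$, proximities on $S$, and closed KT-proximities on $D$ all have the form $\lhd_A$.

\begin{proposition}\label{prop:closed}
If $A\in\ubal$ and $D=D(A)$, then $\lhd_A$ is a closed KT-proximity whose set of reflexive elements is $A$.
\end{proposition}

\begin{proof}
Axioms (P1)--(P8), interpolation by reflexive elements, and the description of these elements are immediate. If $y>0$, join-density gives $a\in A$ with $a\le y$ and $a\not\le0$. Then $0<a^+\lhd_Ay$, which is (P10).

Let $(x,y)$ lie in the closure of $\lhd_A$. Choose $a_n\in A$ with $x-2^{-n}\le a_n\le y+2^{-n}$, and define $c_n\in A$ by
\[
c_0=a_0,\qquad c_{n+1}=(c_n-2^{-n})\vee\big(a_{n+1}\wedge(c_n+2^{-n})\big).
\]
Then $\|c_{n+1}-c_n\|\le2^{-n}$, and $x-2^{-n}\le c_n\le y+2^{-n}$ by induction. So $(c_n)$ has a limit $c\in A$, and $x\le c\le y$.
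\end{proof}

\begin{lemma}\label{lem:restrict}
Let $\lhd$ be any proximity on $D$.
\begin{enumerate}[$(1)$]
\item If $x\lhd f\in B$ and $\varepsilon>0$, then $x-\varepsilon\le e\lhd f$ for some $e\in B$.
\item The restriction of $\lhd$ to $B$ is a de Vries proximity.
\item For $s,t\in S$, we have $s\lhd t$ iff $s^\flat(r)\lhd t^\flat(r)$ for all $r$.
\item The restriction of $\lhd$ to $S$ is a proximity.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(g_r)$ be a scale of $x$. By Lemma~\ref{lem:compare}, $g_\varepsilon\lhd f^\flat(\varepsilon/2)\le f$. Since $x\le1$, we have $x-\varepsilon\le g_\varepsilon(x-\varepsilon)\le g_\varepsilon$.

(2) Axioms (P1)--(P4) are inherited, and $e\lhd f$ implies $1-f\lhd1-e$. For (P9), let $e\lhd x\lhd f$ with $(g_r)$ a scale of $x$. By Lemma~\ref{lem:compare}, $e=e^\flat(1)\lhd g_{1/2}\lhd f^\flat(1/4)=f$. For (P10), take $0<x\lhd f$ and apply (1) with $\varepsilon$ so small that $x\not\le\varepsilon$.

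(3) If $s\lhd t$, then $s^\flat(r)\lhd t^\flat(r-\delta)=t^\flat(r)$ for small $\delta>0$. Conversely, let $r_0<\dots<r_n$ include all values of $s$ and $t$. Then
\begin{equation}\label{eq:decreasing}
s=r_0+\sum_{i=1}^n(r_i-r_{i-1})s^\flat(r_i),
\end{equation}
and likewise for $t$. So $s\lhd t$ by (P6) and (P7).

(4) Axioms (P1)--(P8) are inherited. For (P9), choose $g_i\in B$ with $s^\flat(r_i)\lhd g_i\lhd t^\flat(r_i)$, and substitute $g_i$ for $s^\flat(r_i)$ in \eqref{eq:decreasing}. For (P10), each $t>0$ lies above some $pf$ with $p>0$ and $0\ne f\in B$. If $0\ne e\lhd f$, then $0<pe\lhd t$.
\end{proof}

We now pass from a de Vries proximity to an $\ell$-algebra.

\begin{proposition}[Urysohn's lemma]\label{prop:urysohn}
Let $\prec$ be a de Vries proximity on $B$. Let $A$ be the set of elements of $D$ having a scale $(e_r)$ with $e_s\prec e_r$ whenever $r<s$. Then $A$ is a closed join-dense $\ell$-subalgebra of $D$, and $\lhd_A$ restricts to $\prec$ on $B$.
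\end{proposition}

\begin{proof}
Call such a scale a \emph{$\prec$-scale}. The set $A$ contains $0$, and it is stable under the operations \eqref{eq:ops} by Lemma~\ref{lem:scales}(1). Let $x$ lie in the closure of $A$, with scale $(e_r)$, and let $\delta>0$. Take $a\in A$ with $\|x-a\|\le\delta/2$, and a $\prec$-scale $(f_r)$ of $a$. Corollary~\ref{cor:order}, applied to $x\le a+\delta/2$ and $a\le x+\delta/2$, gives $e_{t+\delta}\le f_t$ and $f_{t+\delta}\le e_t$ for all $t$. Hence
\[
e_{r+3\delta}\le f_{r+2\delta}\prec f_{r+\delta}\le e_r.
\]
So $(e_r)$ is a $\prec$-scale. Thus $A$ is closed, and it is an $\ell$-subalgebra by Lemma~\ref{lem:affine}(1).

Let $e,f\in B$. If $e\le a\le f$ and $(g_r)$ is a $\prec$-scale of $a$, then $e\le g_{2/3}\prec g_{1/3}\le f$ by Corollary~\ref{cor:order}. Conversely, let $e\prec f$. Repeated interpolation gives $u_q\in B$, for dyadic $q\in[0,1]$, with $u_0=f$, $u_1=e$, and $u_{q'}\prec u_q$ whenever $q<q'$. Set $g_r=1$ for $r\le0$ and $g_r=\bigvee\{u_q:q\ge r\}$ for $r>0$. If $0<r<s\le1$, take dyadic $r<q<q'<s$; then $g_s\le u_{q'}\prec u_q\le g_r$. In the remaining cases $g_r=1$ or $g_s=0$. So $(g_r)$ is a $\prec$-scale of some $a\in A$. Since $e^\flat(r)\le g_r\le f^\flat(r)$ for all $r$, we have $e\le a\le f$.

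It remains to prove join-density. Let $z>0$ in $D$. By Lemma~\ref{lem:scales}(3), $pf\le z$ for some $p>0$ and $0\ne f\in B$. Take $0\ne e\prec f$ and $c\in A$ with $e\le c\le f$. Then $b=pc$ belongs to $A$ and $0<b\le z$. Now let $x\in D$ and $y=\bigvee\{a\in A:a\le x\}$. If $y<x$, take $b\in A$ with $0<b\le x-y$. For each $a\in A$ with $a\le x$ we get $a+b\le x$, and so $a+b\le y$. Thus $y+b\le y$, a contradiction.
\end{proof}

\begin{theorem}[Dieudonn\'e's lemma]\label{thm:dieudonne}
Let $\ll$ be a proximity on a dense $\ell$-subalgebra $L$ of $D$. There is a closed join-dense $\ell$-subalgebra $A$ of $D$ such that the closure of $\ll$ is the KT-proximity $\lhd_A$. If $L=S$, then $\ll$ is the restriction of $\lhd_A$.
\end{theorem}

\begin{proof}
For $x,y\in D$, put $x\lhd y$ if $x\le u\ll v\le y$ for some $u,v\in L$. Each element of $D$ can be approximated by elements of $L$ from below and from above. Hence $\lhd$ is a proximity on $D$ that extends $\ll$ and has the same closure. By Lemma~\ref{lem:restrict}(2) and Proposition~\ref{prop:urysohn}, there is a closed join-dense $\ell$-subalgebra $A$ such that $\lhd$ and $\lhd_A$ agree on $B$. They then have the same closure by Lemma~\ref{lem:compare}, and they agree on $S$ by Lemma~\ref{lem:restrict}(3). Finally, $\lhd_A$ is a closed KT-proximity by Proposition~\ref{prop:closed}.
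\end{proof}

For $A\in\ubal$, let $\fB(A)$ be $\Id(D(A))$ and let $\fS(A)$ be its linear span, each with the restriction of $\lhd_A$.

\begin{corollary}\label{cor:objects}
For $A\in\ubal$ we have $\fD(A)\in\KT$, $\fS(A)\in\PBSp$, and $\fB(A)\in\dev$. Up to structure isomorphism, every object of these categories has this form.
\end{corollary}

\begin{proof}
The first statement follows from Proposition~\ref{prop:closed} and Lemma~\ref{lem:restrict}. By Lemma~\ref{lem:idempotents}, the algebra underlying any of the three kinds of object is $D$, $S$, or $B$ for some Dedekind algebra $D$. Apply Theorem~\ref{thm:dieudonne} with $L=D$, Theorem~\ref{thm:dieudonne} with $L=S$, or Proposition~\ref{prop:urysohn}, respectively. The resulting $A$ is closed and join-dense in $D$, so $A\in\ubal$ and $D\cong D(A)$ over $A$.
\end{proof}

\section{Proximity morphisms and de Vries morphisms}\label{sec:morphisms}

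In this section we treat the three kinds of morphism together. Fix $A,A'\in\ubal$. Let $D$, $S$, $B$ stand for $\fD(A)$, $\fS(A)$, $\fB(A)$, and let $D'$, $S'$, $B'$ stand for the same algebras over $A'$. All proximities are written $\lhd$. The letter $L$ denotes one of $D$, $S$, $B$, and $L'$ denotes its counterpart.

\begin{lemma}\label{lem:weak}
Let $L$ be $D$ or $S$. Suppose $\alpha\colon L\to D'$ preserves $0$, $\wedge$, and the maps $x\mapsto px+q$ with $p>0$.
\begin{enumerate}[$(1)$]
\item $\alpha[B]\subseteq B'$, $\alpha[S]\subseteq S'$, and $\alpha(s)^\flat=\alpha\circ s^\flat$ for $s\in S$.
\item $\alpha$ is determined by $\alpha|_B$.
\item If $\alpha$ is a weak proximity morphism $L\to L'$, then $\alpha|_B$ is a de Vries morphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:idem}, $\alpha[B]\subseteq B'$. If $s=\sum r_ig_i$ over a partition of $1$, then for large $p$,
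\begin{equation}\label{eq:meet}
s=\bigwedge_i(pg_i^*+r_i),\qquad\text{so}\qquad\alpha(s)=\bigwedge_i\big(p\alpha(g_i^*)+r_i\big)\in S'.
\end{equation}
The identity $\alpha(s)^\flat=\alpha\circ s^\flat$ holds for idempotents. It extends to $S$ by \eqref{eq:meet}, since $(ps+q)^\flat(r)=s^\flat((r-q)/p)$ and $(s\wedge t)^\flat(r)=s^\flat(r)\wedge t^\flat(r)$.

(2) By \eqref{eq:meet}, $\alpha|_B$ determines $\alpha|_S$. Moreover, $\alpha$ is nonexpansive and $S$ is dense in $L$.

(3) If $e\lhd f$, then $\alpha(e^*)^*=1-\alpha(1-e)=-\alpha(-e)\lhd\alpha(f)$. Next let $f\in B$ and $g=\bigvee\{\alpha(e):e\in B,\ e\lhd f\}\in B'$. Clearly $g\le\alpha(f)$. If $x\in L$ and $x\lhd f$, then Lemma~\ref{lem:restrict}(1) gives $\alpha(x)-\varepsilon\le g$ for all $\varepsilon>0$. So $\alpha(f)\le g$ by (PM4).
\end{proof}

\begin{lemma}\label{lem:hat}
Let $h\colon A\to A'$ be a $\bal$-morphism and $\psi\colon D\to D'$ an order-preserving extension of $h$. For each of the three choices of $L$, and each $x\in L$,
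\[
\widehat h(x)=\bigvee\{\psi(y):y\in L,\ y\lhd x\}.
\]
\end{lemma}

\begin{proof}
If $y\le a\le x$ with $a\in A$, then $\psi(y)\le h(a)\le\widehat h(x)$. Conversely, let $a\in A$ with $a\le x$, and let $\varepsilon>0$. There is $y\in L$ with $a-\varepsilon\le y\lhd x$. For $L=B$ this is Lemma~\ref{lem:restrict}(1); otherwise take $y\in S$ with $a-\varepsilon\le y\le a$. Then $h(a)-\varepsilon=\psi(a-\varepsilon)\le\psi(y)$.
\end{proof}

\begin{proposition}\label{prop:hat}
Let $h\colon A\to A'$ be a $\bal$-morphism. Then $\widehat h\colon D\to D'$ is a proximity morphism extending $h$. It restricts to a proximity morphism $\fS(h)\colon S\to S'$ and to a de Vries morphism $\fB(h)\colon B\to B'$. With these actions on morphisms, $\fD$, $\fS$, and $\fB$ are functors.
\end{proposition}

\begin{proof}
Clearly $\widehat h$ is order preserving and extends $h$, so (PM1) holds. For (PM2), distributivity gives
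\[
\widehat h(x)\wedge\widehat h(y)=\bigvee\{h(a\wedge b):a,b\in A,\ a\le x,\ b\le y\}=\widehat h(x\wedge y).
\]
If $x\le a\le y$ with $a\in A$, then $-\widehat h(-x)\le h(a)\le\widehat h(y)$, which gives (PM3). Lemma~\ref{lem:hat} with $\psi=\widehat h$ gives (PM4).

The maps $x\mapsto px$ and $x\mapsto x+c$, for $p>0$ and $c\in A$, are order automorphisms of $D$ carrying $A$ onto $A$. This gives (PM5) and (PM7). If $c\in A$ and $c\ge\varepsilon>0$, then $c$ has a nonnegative inverse in $A$ by the geometric series. So $x\mapsto cx$ is also such an automorphism, and $\widehat h(cx)=h(c)\widehat h(x)$. For arbitrary $c\ge0$, apply this to $c+\varepsilon$ and let $\varepsilon\to0$; as $\widehat h$ is nonexpansive, (PM8) follows.

By (PM7), it suffices to prove (PM6) for $c=0$. Let $m=\|x\|$ and $n\ge1$. Then
\[
\big[x^+\wedge(nx^+-m)\big]-x\le x^-\wedge(n-1)x^+=0.
\]
So $z=\widehat h(x^+)$ satisfies $z\wedge n(z-m/n)\le\widehat h(x)$. Taking positive parts gives $z-m/n\le\widehat h(x)^+$ for all $n$, and hence $z\le\widehat h(x)^+$. The reverse inequality is clear.

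By Lemma~\ref{lem:weak}, $\widehat h$ maps $S$ into $S'$ and restricts to a de Vries morphism on $B$. Its restriction to $S$ satisfies (PM4) by Lemma~\ref{lem:hat}, and inherits the other axioms.

Identities are preserved by join-density. If $k\colon A'\to A''$, then $\widehat k\circ\widehat h$ is an order-preserving extension of $kh$. So Lemma~\ref{lem:hat} says that $\widehat k|_{L'}\star\widehat h|_L=\widehat{kh}|_L$ for each $L$.
\end{proof}

We can now prove the main result of the section.

\begin{theorem}\label{thm:morphisms}
Each de Vries morphism $B\to B'$, and each weak proximity morphism $S\to S'$ or $D\to D'$, is the restriction of $\widehat h$ for a unique $\bal$-morphism $h\colon A\to A'$.
\end{theorem}

\begin{proof}
Let $\sigma\colon B\to B'$ be a de Vries morphism. For $x\in D$ with scale $(e_r)$, let $\psi(x)\in D'$ be the element with scale $(\sigma(e_r))$. By Corollary~\ref{cor:order}, $\psi$ is well defined and order preserving. It extends $\sigma$ because $\sigma\circ f^\flat=\sigma(f)^\flat$. By Lemma~\ref{lem:scales}(1), it preserves $\wedge$ and the maps $x\mapsto px+q$ with $p>0$.

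Let $a\in A$ have scale $(e_r)$, and let $r<s$. Since $a\lhd a$, Lemma~\ref{lem:compare} gives $e_s\lhd e_r$. As $\sigma(e_s)\wedge\sigma(e_s^*)=0$, we obtain
\begin{equation}\label{eq:interlace}
\sigma(e_s)\le\sigma(e_s^*)^*\lhd\sigma(e_r)\le\sigma(e_r^*)^*.
\end{equation}
The proximity of $D'$ is closed, so \eqref{eq:interlace} and Lemma~\ref{lem:compare} give $\psi(a)\lhd\psi(a)$; that is, $\psi(a)\in A'$. Moreover, $(\sigma(e_r^*)^*)$ is a scale of $-\psi(-a)$ by Lemma~\ref{lem:scales}(1). So \eqref{eq:interlace} and Corollary~\ref{cor:order} give $-\psi(-a)=\psi(a)$.

Thus $h=\psi|_A\colon A\to A'$ preserves the operations \eqref{eq:ops}, and it is a $\bal$-morphism by Lemma~\ref{lem:affine}(2). By Lemma~\ref{lem:hat}, for $f\in B$ we have
\[
\widehat h(f)=\bigvee\{\sigma(e):e\in B,\ e\lhd f\}=\sigma(f).
\]

Now let $\alpha$ be a weak proximity morphism on $L=S$ or $L=D$. By Lemma~\ref{lem:weak}(3) and the above, $\alpha|_B=\widehat h|_B$ for some $h$. Then $\alpha=\widehat h|_L$ by Lemma~\ref{lem:weak}(2). That lemma also gives uniqueness, since $\widehat h|_B$ determines $\widehat h$, which extends $h$.
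\end{proof}

Together with Corollary~\ref{cor:objects} and Proposition~\ref{prop:hat}, this yields the result to which the appendix of \cite{BCMO22b} is devoted.

\begin{corollary}
Every morphism of $\PBSp$ is a proximity morphism.
\end{corollary}

\section{Closing the diagram}\label{sec:summary}

By Corollary~\ref{cor:objects}, Proposition~\ref{prop:hat}, and Theorem~\ref{thm:morphisms}, the functors
\[
\fD\colon\ubal\to\KT,\qquad\fS\colon\ubal\to\PBSp,\qquad\fB\colon\ubal\to\dev
\]
are full, faithful, and essentially surjective. The algebra $A$ in Corollary~\ref{cor:objects} is defined explicitly from the given object, so quasi-inverses are obtained without choice. Thus the four categories are equivalent. It remains to identify the functors of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:ann}
The maps $\theta_A(e)=\{a\in A:e^*a=0\}$ are structure isomorphisms $\fB(A)\to\ann(A)$, and $\ann(h)\circ\theta_A=\theta_{A'}\circ\fB(h)$ for each $h\colon A\to A'$ in $\ubal$.
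\end{lemma}

\begin{proof}
For $X\subseteq A$ let $e_X=\bigvee_{x\in X}\supp(x)$. By \eqref{eq:supp}, $\ann_A(X)=\theta_A(e_X^*)$. The elements $n|x|\wedge1$ with $x\in\theta_A(e)$ and $n\ge1$ are exactly the $a\in A$ with $0\le a\le e$. Therefore
\[
e_{h[\theta_A(e)]}=\bigvee\{h(a):a\in A,\ 0\le a\le e\}=\widehat h(e).
\]
When $h$ is the identity, this gives $e_{\theta_A(e)}=e$, and so $\ann_A(\theta_A(e))=\theta_A(e^*)$. Hence $\theta_A$ is an order isomorphism onto $\ann(A)$. For general $h$, it gives $\ann(h)(\theta_A(e))=\theta_{A'}(\widehat h(e))$.

Finally, $\theta_A(e)\prec\theta_A(f)$ means $\theta_A(e^*)+\theta_A(f)=A$. This holds iff some $a\in A$ satisfies $e(1-a)=0=f^*a$. These equations persist when $a$ is replaced by $a^+\wedge1$, and for $0\le a\le1$ they say that $e\le a\le f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that, on objects and on morphisms,
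\begin{equation}\label{eq:relations}
\fR\fD=1,\qquad\Id\fD=\fB,\qquad\ann\cong\fB,\qquad\Sp\,\fB\cong\fS,\qquad\Ded\fS\cong\fD.
\end{equation}
The first two relations are clear, and the third is Lemma~\ref{lem:ann}. The fourth follows from Lemmas~\ref{lem:restrict}(3) and~\ref{lem:weak}(1). For the fifth, $D(A)$ is the Dedekind completion of $\fS(A)$ by Lemma~\ref{lem:scales}(3). The closed relation $\lhd_A$ is the closure of its restriction to $\fS(A)$, as we see by approximating the smaller element from below and the larger from above. Lastly, $\widehat h$ is the continuous extension of $\fS(h)$.

The definitions of $\fR$, $\Id$, $\Sp$, and $\Ded$ are invariant under structure isomorphisms. Up to such isomorphisms, all objects and morphisms of their domains come from $\ubal$. So \eqref{eq:relations} shows that these four and $\ann$ are well-defined functors, and that they are equivalences. Moreover,
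\[
\fR\,\Ded\,\Sp\,\ann\cong\fR\,\Ded\,\Sp\,\fB\cong\fR\,\Ded\,\fS\cong\fR\,\fD=1.
\]
As all four sides are equivalences, the square commutes starting from any corner.

We turn to the triangles, where spaces appear for the first time. Let $X\in\KHaus$. For a bounded $f\colon X\to\R$, let $f^*$ and $f_*$ now denote its upper and lower semicontinuous envelopes. By definition, $N(X)=\{f:f=(f^*)_*\}$, with $f\lhd g$ iff $f^*\le g$, and $FN(X)$ consists of its finitely-valued members. For continuous $\varphi\colon X\to Y$, both $N(\varphi)$ and $FN(\varphi)$ are given by $f\mapsto((f\circ\varphi)^*)_*$. As in \cite{BCMO22b}, we use two classical theorems.
\begin{itemize}
\item Dilworth's theorem \cite{Dil50} (see \cite{Dan15,BMO16} for the algebraic structure): $N(X)$ is the Dedekind completion of $C(X)$. Finite meets and the maps $f\mapsto pf+q$ with $p>0$ are pointwise, and the join of a bounded family with pointwise supremum $u$ is $(u^*)_*$.
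\item The Kat\v{e}tov-Tong theorem \cite{Kat51,Ton52}: on a normal space, if $u\le v$ are bounded, $u$ is upper semicontinuous, and $v$ is lower semicontinuous, then a continuous function lies between them.
\end{itemize}
They give $N(X)=\fD(C(X))$. Each $f\in N(Y)$ is lower semicontinuous, so it is the pointwise supremum of the continuous functions below it. Hence $\widehat{C(\varphi)}(f)=((f\circ\varphi)^*)_*$, and $N=\fD C$.

By \eqref{eq:idem}, the idempotents of $N(X)$ are the characteristic functions $\chi_U$ with $U\in\RO(X)$. We have $\chi_U\lhd\chi_V$ iff $\cl U\subseteq V$, and $N(\varphi)(\chi_U)=\chi_{\intr\cl\varphi^{-1}(U)}$. These are the formulas defining the functor $\RO$, so $\RO\cong\fB C$.

A finitely-valued $f$ is normal iff all the sets $\{f\ge r\}$ are regular open, and this holds iff $f$ is a finite meet of functions $p\chi_U+q$ with $p>0$ and $U\in\RO(X)$. By \eqref{eq:meet}, these are the elements of $\fS(C(X))$. For them, $f^*\le g$ says that $\cl\{f\ge r\}\subseteq\{g\ge r\}$ for all $r$, which is the proximity of $FN(X)$. So $FN=\fS C$. The four triangles now commute by \eqref{eq:relations}.
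\end{proof}

\begin{remark}\label{rem:choice}
Some choice is necessary for Theorem~\ref{thm:main}. Without it, there may be a compact Hausdorff space $X$ with more than one point on which every continuous real-valued function is constant (see \cite{Lau62,GT95}). Then $\RO(X)$ is a de Vries algebra, but it is not the algebra of idempotents of an object of $\KT$. For suppose it were. Take $\varnothing\ne U\prec V\ne X$ and a reflexive element between $U$ and $V$, with scale $(U_r)$. Lemma~\ref{lem:compare} uses no choice, and it gives $\cl U_s\subseteq U_r$ for $r<s$. So $x\mapsto\sup\{r:x\in U_r\}$ is continuous. This function is at least $1$ on $U$ and at most $0$ outside $V$, a contradiction.
\end{remark}

\end{document}
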